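# Transitively orienting temporal graphs by pivoting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mertzios, Molter, Renken, Spirakis and Zschoche proved that one can decide in polynomial time whether a temporal graph has a temporally transitive orientation, and find one if it does. We give a short, self-contained proof. The algorithm solves one 2-SAT instance. It then visits each vertex once and reverses all arcs from its out-neighbours to its in-neighbours. Correctness rests on one lemma with two cases. The algorithm can be implemented in $O(nm)$ time, which also improves the best previous bound.

## 1. Introduction

A *temporal graph* is a finite simple graph $G=(V,E)$ with a positive integer label $\lambda(uv)=\lambda(vu)$ on each edge $uv$. We put $\lambda(uv)=0$ when $u$ and $v$ are distinct and non-adjacent. Let $n=|V|$ and $m=|E|$, and let $\Delta$ be the maximum degree.

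An *orientation* gives each edge exactly one direction, so $x\to y\to z$ implies that $x,y,z$ are distinct. An orientation is *temporally transitive*, or a *TTO*, if

$$x\to y\to z \ \text{ and }\ \lambda(xy)\le\lambda(yz)\quad\Longrightarrow\quad x\to z\ \text{ and }\ \lambda(xz)\ge\lambda(yz).$$

When all labels are equal, this is an ordinary transitive orientation. The main theorem of [7] is the following.

**Theorem 1.** *There is a polynomial-time algorithm that, given a temporal graph, outputs a TTO or correctly reports that none exists.*

### Previous proofs

Mertzios et al. [7] group the edges into implication classes and encode the problem by a mixture of 2-SAT and not-all-equal clauses. They solve this formula by a forcing procedure that adds clauses as it runs. Its correctness requires a long analysis of implication chains.

The simplest and fastest previous solution that I know of is due to Charbit, Habib and Sorondo [3]. They extend to temporal graphs the theorem of Ghouila-Houri [4] that a graph with a quasi-transitive orientation has a transitive one. They show that the obvious 2-SAT relaxation of the problem is not exact, but becomes exact after adding clauses for one four-vertex configuration, the *correlated monolabel triangle*.

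Their proof uses two triangle lemmas and an analysis of the arcs that are forced by their own reversals in the augmented implication digraph. A lexicographic algorithm then constructs the orientation. The running time is $O(nm+\min\{kn,m^2\})$, where $k$ is the number of triangles with three equal labels. On dense graphs this bound can be of order $n^4$.

### What is new

We keep from [3] the use of 2-SAT and, slightly generalized, the four-vertex configuration. We replace both the structural analysis and the orientation algorithm by one operation:

> To **pivot at $p$**, reverse every arc that goes from an out-neighbour of $p$ to an in-neighbour of $p$.

On tournaments this is the partition step of Quicksort, as used for example in [1]. We show that, starting from any solution of the 2-SAT instance, each pivot destroys all directed triangles through its vertex and creates none. Pivoting once at every vertex therefore gives a TTO.

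Section 2 is the complete proof of Theorem 1. Its only outside ingredient is that one can decide in linear time whether a 2-CNF formula is satisfiable, and find a satisfying assignment if it is [2]. No result about static comparability graphs is used.

The method also gives a stronger statement, proved in Section 3. Comparing two labels counts as one step.

**Theorem 2.** *Given a temporal graph and a set $F$ of prescribed arcs, one can find a TTO containing $F$, or report that none exists, in time $O(n+m\Delta)$.*

For $F=\emptyset$, this removes the term $\min\{kn,m^2\}$ from the bound of [3] and matches the classical $O(m\Delta)$ algorithm for static graphs [5]. The static problem with prescribed arcs was solved in polynomial time in [6].

## 2. Proof of Theorem 1

### Two necessary conditions

The observations in this subsection are essentially those of [3]. We include their proofs.

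The first condition is the definition of a TTO with the conclusion $x\to z$ dropped:

$$x\to y\to z \ \text{ and }\ \lambda(xy)\le\lambda(yz)\quad\Longrightarrow\quad \lambda(xz)\ge\lambda(yz). \tag{Q}$$

The conclusion of (Q) implies that $x$ and $z$ are adjacent.

**Lemma 3.** *An orientation is a TTO if and only if it satisfies (Q) and has no directed triangle. In any orientation satisfying (Q), the three labels of a directed triangle are equal.*

*Proof.* Write a directed triangle as $x\to y\to z\to x$ with $\lambda(xy)$ smallest. A TTO would require $x\to z$, so a TTO has no directed triangle. Conversely, if there is no directed triangle, then the edge $xz$ supplied by (Q) is directed from $x$ to $z$.

For the second statement, apply (Q) to $x\to y\to z$ and then to $y\to z\to x$. This gives $\lambda(xy)\le\lambda(yz)\le\lambda(zx)\le\lambda(xy)$. ∎

For the second condition, call an ordered path $(b,p,a)$ of $G$ *blocked* if its two edges have the same label $t$ and some fourth vertex $x$ satisfies

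$$0<\lambda(xb)\le t<\lambda(xp)\qquad\text{and}\qquad\lambda(xa)<t. \tag{1}$$

The vertices $a$ and $b$ may be adjacent. Being blocked depends only on the labels and not on any orientation.

**Lemma 4.** *A TTO contains no blocked path $b\to p\to a$.*

*Proof.* Suppose it does, and take $t$ and $x$ as in (1). Then $x$ is adjacent to $p$ and to $b$.

If $p\to x$, then $b\to p\to x$ gives $\lambda(xb)\ge\lambda(xp)$, contrary to (1). So $x\to p$. If $b\to x$, then $b\to x\to p$ gives $t\ge\lambda(xp)$, contrary to (1). So $x\to b$.

From $b\to p\to a$ we get $b\to a$ with $\lambda(ba)\ge t\ge\lambda(xb)$. Now $x\to b\to a$ gives $\lambda(xa)\ge t$, contrary to (1). ∎

### The pivot lemma

Call an orientation *good* if it satisfies (Q) and none of its directed triangles contains a blocked path $b\to p\to a$.

**Lemma 5.** *Let $D$ be a good orientation, and let $D'$ be obtained from $D$ by pivoting at $p$. Then $D'$ satisfies (Q), and every directed triangle of $D'$ is a directed triangle of $D$ that avoids $p$. In particular, $D'$ is good.*

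*Proof.* Write $\to$ for arcs of $D$ and $\rightsquigarrow$ for arcs of $D'$. Let

$$A=\{a: p\to a\},\qquad B=\{b: b\to p\}.$$

The pivot leaves the arcs at $p$ unchanged, and $D'$ has no arc from $A$ to $B$. Call an arc of $D'$ *new* if it is not in $D$. A new arc $b\rightsquigarrow a$ has $b\in B$ and $a\in A$, and it comes from a directed triangle $b\to p\to a\to b$ of $D$. By Lemma 3,

$$\lambda(bp)=\lambda(pa)=\lambda(ab). \tag{2}$$

We first check (Q) in $D'$. Paths without new arcs inherit it from $D$. Two new arcs cannot be consecutive, because $A\cap B=\emptyset$. Two cases remain. In each, $t$ is the common value in (2), and we apply (Q) to paths of $D$.

**Case 1: $b\rightsquigarrow a\rightsquigarrow z$, only the first arc is new, and $t\le\lambda(az)$.**

The path $p\to a\to z$ gives $\lambda(pz)\ge\lambda(az)\ge t$, so $z\in A\cup B$. The arc $a\to z$ was not reversed, so $z\in A$. Now the path $b\to p\to z$ gives $\lambda(bz)\ge\lambda(pz)\ge\lambda(az)$, as required.

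**Case 2: $x\rightsquigarrow b\rightsquigarrow a$, only the second arc is new, and $\lambda(xb)\le t$.**

We must show that $\lambda(xa)\ge t$. The path $x\to b\to p$ gives $\lambda(xp)\ge t$, so $x\in A\cup B$. The arc $x\to b$ was not reversed, so $x\in B$. If $\lambda(xp)=t$, the path $x\to p\to a$ gives $\lambda(xa)\ge t$. If $\lambda(xp)>t$, then again $\lambda(xa)\ge t$: otherwise (1) would hold, and the directed triangle $b\to p\to a\to b$ would contain a blocked path.

Thus $D'$ satisfies (Q).

Since $D'$ has no arc from $A$ to $B$, none of its directed triangles contains $p$. Suppose that one contains a new arc, say $b\rightsquigarrow a\rightsquigarrow z\rightsquigarrow b$ with $b\rightsquigarrow a$ new. Its labels are equal, by Lemma 3 applied to $D'$. So Case 1 applies and shows that $z\in A$. But then $z\rightsquigarrow b$ is an arc of $D'$ from $A$ to $B$, a contradiction. ∎

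### The algorithm

1. Find an orientation that satisfies (Q) and contains no blocked path $b\to p\to a$. If there is none, report that no TTO exists.
2. Pivot once at each vertex, in any order, and output the result.

Step 1 is an instance of 2-SAT. Take one variable for each edge $uv$. Denote its two literals by $[uv]$ and $[vu]$, where $[uv]$ means $u\to v$. Both requirements only forbid certain directed paths $x\to y\to z$, namely the blocked ones and those with $\lambda(xy)\le\lambda(yz)$ and $\lambda(xz)<\lambda(yz)$. Each such path is excluded by the clause $[yx]\vee[zy]$. The clauses can be listed in $O(n^4)$ time, and each pivot takes $O(n+m)$ time. So the algorithm runs in polynomial time.

If a TTO exists, Step 1 succeeds, by Lemmas 3 and 4. Conversely, any orientation found in Step 1 is good. By Lemma 5, each pivot keeps it good, destroys all directed triangles through the pivot vertex, and creates none. The output therefore satisfies (Q) and has no directed triangle. By Lemma 3 it is a TTO. This proves Theorem 1. ∎

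## 3. Proof of Theorem 2

We use the same algorithm with a more economical formula.

**Encoding the blocked paths.** For fixed $x$, $p$ and $t$, condition (1) restricts $b$ and $a$ separately. So one auxiliary variable can handle all pairs $(b,a)$ at once.

For each ordered pair $(x,p)$ of adjacent vertices and each label $t<\lambda(xp)$ occurring at $p$, introduce a variable $Y_{x,p,t}$. Replace the clauses for blocked paths by

$$
\begin{aligned}
[bp]&\Rightarrow Y_{x,p,t} &&\text{for each } b \text{ with } \lambda(bp)=t \text{ and } 0<\lambda(xb)\le t,\\
[pa]&\Rightarrow \neg Y_{x,p,t} &&\text{for each } a \text{ with } \lambda(pa)=t \text{ and } \lambda(xa)<t.
\end{aligned}
$$

Given an orientation, some value of $Y_{x,p,t}$ satisfies these clauses unless a premise of each kind is true. That happens exactly when there is a path $b\to p\to a$ with both labels $t$ for which $x$ satisfies (1). Hence the new formula admits the same orientations as the old one.

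**Prescribed arcs.** For each arc $(a,b)\in F$, add the unit clause $[ab]$. Also forbid $b\to p\to a$ for every common neighbour $p$ of $a$ and $b$. Every TTO containing $F$ satisfies these clauses, by Lemma 3.

Conversely, an orientation satisfying them contains $F$, and no arc of $F$ lies on a directed triangle. A pivot reverses only arcs that lie on directed triangles, and by Lemma 5 it creates no directed triangle. So no arc of $F$ is ever reversed.

**Running time.** Apart from the unit clauses, each ordered two-edge path of $G$ accounts for $O(1)$ clauses. There are at most $\sum_v\deg(v)^2\le 2m\Delta$ such paths.

To build the formula, first number the distinct labels at each vertex $p$, in time $O(\deg(p)^2)$. This gives constant-time access to the variables $Y_{x,p,t}$. Initialize one array indexed by $V$ to zero. For each vertex $x$ in turn, enter the edges at $x$ in the array, generate the clauses for all two-edge paths starting at $x$, and erase the entries. Each path takes constant time. Thus the formula is built, and by [2] solved, in time $O(n+m\Delta)$.

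To pivot at $p$, mark its in-neighbours, scan the edges at its out-neighbours, and remove the marks. This takes time $O\big(1+\sum_{a\in N(p)}\deg(a)\big)$, where $N(p)$ is the neighbourhood of $p$ in $G$. The sum over all $p$ is $O\big(n+\sum_a\deg(a)^2\big)=O(n+m\Delta)$. ∎

## 4. Relation to the earlier characterizations

The correlated monolabel triangles of [3] are the configurations (1) in which $\lambda(ab)=t$ as well. The *almost temporally transitive* orientations of [3] are those that satisfy (Q) and avoid the corresponding paths $b\to p\to a$. By Lemma 3 they are good. So Lemma 5 also proves the structural theorem of [3], that such an orientation exists if and only if a TTO does. When all labels are equal, no path is blocked, and we recover Ghouila-Houri's theorem [4].

The two cases of Lemma 5 are related to the triangle lemmas of [3, 5, 7], which follow a triangle along forced arcs. The saving comes from the fact that a pivot creates no directed triangle. Because of this, the four-vertex clauses are needed only to make the initial orientation good. We never have to propagate them or to show that a pivot preserves them, and no implication chains need to be analysed.
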